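\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\overline{#1}}

\title{A Short Proof of the Cardinality Bound for Hausdorff SDL Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Fernandes and
Messias that \(|X|\leq 2^{t(X)H\psi(X)}\) whenever \(X\) is a Hausdorff
SDL space. After an elementary closing-off argument, a pigeonhole step
reduces the problem to the construction of one strongly discrete
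sequence. Neither elementary submodels nor a covering lemma for
decomposed covers is needed. The proof also shows that the tightness
can be omitted from the bound under the generalized continuum
hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

SDL spaces, in which all strongly discrete sets have Lindelöf closures,
were introduced by Bella and Spadaro~\cite{BellaSpadaroSDL}. Having
bounded the cardinality of a Urysohn SDL space by \(2^{\chi(X)}\), they
left open the Hausdorff case, along with a companion problem on
strongly cellular--Lindelöf spaces
\cite[Questions 2.1 and 2.2]{BellaSpadaroSDL}. Fernandes and
Messias~\cite[Theorem 4.1]{FernandesMessias} settled both by showing
that
\[
 |X|\leq 2^{t(X)H\psi(X)}
\]
for all Hausdorff SDL spaces \(X\).

Their proof, the only earlier one that we know, passes through a
covering property that goes back to
Arhangel'ski\u{\i}~\cite{ArhangelskiiGeneric}. They first prove a
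covering lemma for open covers split into \(\kappa\) pieces
\cite[Lemma 3.1]{FernandesMessias}. This requires building \(\kappa\)
strongly discrete sets simultaneously, covering the closure of each at
every stage, redistributing these covers among the pieces, and
extracting a free subsequence. They then feed the lemma into an
elementary-submodel argument with an auxiliary closure operator, adapted
from Bella, Carlson, and Spadaro~\cite{BellaCarlsonSpadaroHpsi}.

We prove the same inequality directly. The neighborhoods witnessing
\(H\psi(X)\leq\kappa\) are indexed so that any two points are separated
by neighborhoods with a common index. A counting argument gives a
closed set \(F\) of size at most \(2^\kappa\) within which every point
of \(X\) can be imitated over any \(\kappa\) points of \(F\). If some
point lies outside \(F\), we select one index \emph{before} starting
the recursion and use only imitations with that index. These
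automatically form a single strongly discrete set, so no decomposition
of a cover has to be tracked. The proof quotes no other theorem.

The ingredients have well-known sources. The closing-off method is that
of Pol and \v{S}apirovski\u{\i}; see \cite{Pol,Hodel}. Imitating an
outside point is the usual way to prove the Erd\H{o}s--Rado
theorem~\cite{ErdosRado}, and fixing the color in advance is the device
behind the ideals of Baumgartner, Hajnal, and
Todor\v{c}evi\'c~\cite{BHT}. Bella and Spadaro applied the
Erd\H{o}s--Rado theorem to SDL spaces with a rank \(2\) diagonal
\cite[Theorem 15]{BellaSpadaroSDL}. Covering the closures of initial
segments, and then playing tightness against Lindelöfness, is the
free-sequence technique of \cite[Lemma 5]{BellaSpadaroSDL} and
\cite[Lemma 3.1]{FernandesMessias}; compare also
\cite{ArhangelskiiBuzyakova}. Our contribution is to combine these ideas
in a way that makes the covering lemma unnecessary.

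\section{Preliminaries}

Throughout, \(\kappa\) denotes an infinite cardinal, closures are formed
in \(X\), and \([A]^{\leq\kappa}=\{B\subseteq A:|B|\leq\kappa\}\).

The \emph{tightness} \(t(X)\) is the smallest \(\kappa\) such that
\(\cl A=\bigcup\{\cl B:B\in[A]^{\leq\kappa}\}\) for all
\(A\subseteq X\). The \emph{character} \(\chi(X)\) is the smallest
\(\kappa\) such that all points have local bases of size at most
\(\kappa\). For Hausdorff \(X\), the \emph{Hausdorff pseudocharacter}
\(H\psi(X)\) is the smallest \(\kappa\) for which there are families
\(\mathcal N_x\), each consisting of at most \(\kappa\) open
neighborhoods of \(x\), such that for \(x\neq y\) some member of
\(\mathcal N_x\) misses some member of \(\mathcal N_y\). Local bases
witness both \(t(X)\leq\chi(X)\) and \(H\psi(X)\leq\chi(X)\).

A set is \emph{strongly discrete} if its points can be given pairwise
disjoint open neighborhoods in \(X\), and \(X\) is \emph{SDL} if every
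such set has Lindelöf closure. The space is \emph{strongly
cellular--Lindelöf} if each disjoint family of nonempty open sets has
all its members met by a single closed Lindelöf subspace.

We begin by indexing the separating neighborhoods conveniently.

\begin{lemma}\label{lem:index}
Let \(X\) be Hausdorff with \(H\psi(X)\leq\kappa\). Each \(x\in X\) can
be given open neighborhoods \(V_i(x)\), \(i<\kappa\), so that whenever
\(x\neq y\), we have \(V_i(x)\cap V_i(y)=\varnothing\) for some
\(i<\kappa\).
\end{lemma}

\begin{proof}
List \(\mathcal N_x\cup\{X\}\) as \(\{N_\xi(x):\xi<\kappa\}\), allowing
repetitions. Identify \(\kappa\) with \(\kappa\times\kappa\) and put
\(V_{(\xi,\eta)}(x)=N_\xi(x)\cap N_\eta(x)\). If
\(N_\xi(x)\cap N_\eta(y)=\varnothing\), then \(i=(\xi,\eta)\) works.
\end{proof}

\section{A closing-off lemma for traces}

Fix \(X\), \(\kappa\), and neighborhoods \(V_i(x)\) as in
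Lemma~\ref{lem:index}. The \emph{trace} of a point \(x\) on a set
\(A\subseteq X\) is the ordered pair formed by the sets
\[
 \{(a,i)\in A\times\kappa: a\in V_i(x)\}
 \quad\text{and}\quad
 \{(a,i)\in A\times\kappa: V_i(a)\cap V_i(x)=\varnothing\}.
\]
The next lemma takes the place of the elementary submodel. It does not
involve the SDL property.

\begin{lemma}\label{lem:traces}
There is a closed set \(F\subseteq X\) with \(|F|\leq2^\kappa\) such
that, for every \(A\in[F]^{\leq\kappa}\), each point of \(X\) has the
same trace on \(A\) as some point of \(F\).
\end{lemma}

\begin{proof}
There are at most \(2^\kappa\) traces on any \(A\in[X]^{\leq\kappa}\).
Let \(R(A)\subseteq X\) consist of one point for each trace that occurs.
Define
\[
 F_\xi=\bigcup\Bigl\{R(A):
   A\in\bigl[\textstyle\bigcup_{\eta<\xi}F_\eta\bigr]^{\leq\kappa}\Bigr\}
 \quad(\xi<\kappa^+),
 \qquad
 F=\bigcup_{\xi<\kappa^+}F_\xi.
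\]
Since \((2^\kappa)^\kappa=2^\kappa\geq\kappa^+\), induction gives
\(|F_\xi|\leq2^\kappa\) for all \(\xi\), and so \(|F|\leq2^\kappa\).
As \(\kappa^+\) is regular, \(R(A)\subseteq F\) for every
\(A\in[F]^{\leq\kappa}\).

To see that \(F\) is closed, let \(q\in\cl F\). Choose
\(A\in[F]^{\leq\kappa}\) meeting every \(V_i(q)\), and then \(x\in F\)
with the same trace on \(A\) as \(q\). For every \(i\), the set
\(V_i(x)\cap A=V_i(q)\cap A\) is nonempty, so \(V_i(x)\) meets
\(V_i(q)\). Hence \(q=x\in F\).
\end{proof}

\section{The cardinal inequality and two consequences}

\begin{theorem}[Fernandes and Messias]\label{thm:main}
Every Hausdorff SDL space \(X\) satisfies
\[
 |X|\leq 2^{t(X)H\psi(X)}.
\]
\end{theorem}

\begin{proof}
Put \(\kappa=t(X)H\psi(X)\), and take the neighborhoods \(V_i(x)\) and
the set \(F\) from Lemmas~\ref{lem:index} and~\ref{lem:traces}. It
suffices to show that \(X=F\), so assume that \(p\in X\setminus F\).
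For each \(a\in F\), choose \(f(a)<\kappa\) such that
\(U_a=V_{f(a)}(a)\) misses \(V_{f(a)}(p)\). For
\(A\in[F]^{\leq\kappa}\), let
\[
 S(A)=\{x\in F: U_a\cap V_{f(a)}(x)=\varnothing\text{ for all }a\in A\}.
\]
This set is nonempty, because it contains any point of \(F\) with the
same trace on \(A\) as \(p\).

There is one index \(k<\kappa\) that \(f\) attains on every \(S(A)\).
Otherwise, for each \(k<\kappa\) pick \(B_k\in[F]^{\leq\kappa}\) such
that \(f\) omits \(k\) on \(S(B_k)\). Then
\(S(\bigcup_kB_k)=\bigcap_kS(B_k)\) is empty, which is impossible.

By recursion on \(\alpha<\kappa^+\), we choose
\(A_\alpha\in[F]^{\leq\kappa}\) and \(x_\alpha\in S(A_\alpha)\) with
\(f(x_\alpha)=k\) so that, writing
\(D_\alpha=\{x_\beta:\beta<\alpha\}\),
\begin{equation}\label{eq:rec}
 D_\alpha\cup\bigcup_{\beta<\alpha}A_\beta\subseteq A_\alpha
 \qquad\text{and}\qquad
 \cl{D_\alpha}\subseteq G_\alpha:=\bigcup_{a\in A_\alpha}U_a.
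\end{equation}
Points chosen in this way have pairwise disjoint neighborhoods. Indeed,
if \(\beta<\gamma\), then \(x_\beta\in A_\gamma\) and
\(x_\gamma\in S(A_\gamma)\), so \(U_{x_\beta}\) misses
\(V_k(x_\gamma)=U_{x_\gamma}\). Thus at stage \(\alpha\) the set
\(D_\alpha\) is strongly discrete, and \(\cl{D_\alpha}\) is a Lindelöf
subset of the closed set \(F\). Cover it by countably many sets \(U_a\)
with \(a\in F\), and add these points \(a\) to
\(D_\alpha\cup\bigcup_{\beta<\alpha}A_\beta\) to obtain \(A_\alpha\).
The choice of \(k\) now provides \(x_\alpha\).

The whole set \(D=\{x_\alpha:\alpha<\kappa^+\}\) is strongly discrete
as well, so \(\cl D\) is Lindelöf. Since \(t(X)\leq\kappa\) and
\(\kappa^+\) is regular, \(\cl D=\bigcup_{\alpha<\kappa^+}\cl{D_\alpha}\).
By \eqref{eq:rec}, the sets \(G_\alpha\), \(\alpha<\kappa^+\), form an
increasing open cover of \(\cl D\). Countably many of them suffice, so a
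single \(G_\alpha\) contains \(D\). But \(x_\alpha\in S(A_\alpha)\)
implies \(x_\alpha\notin G_\alpha\), a contradiction.
\end{proof}

The answers given in \cite{FernandesMessias} to the two questions of
Bella and Spadaro follow as they do there. The first needs only
\(t(X)H\psi(X)\leq\chi(X)\).

\begin{corollary}\label{cor:chi}
The bound \(|X|\leq2^{\chi(X)}\) holds for all Hausdorff SDL spaces.
\end{corollary}

\begin{corollary}\label{cor:cellular}
A first-countable Hausdorff strongly cellular--Lindelöf space has at
most \(2^\omega\) points.
\end{corollary}

\begin{proof}
Every such space is SDL by \cite[Lemmas 3 and 4]{BellaSpadaroSDL}, so
Corollary~\ref{cor:chi} applies.
\end{proof}

\begin{remark}
Tightness enters the proof of Theorem~\ref{thm:main} only to ensure that
the sets \(G_\alpha\) cover \(\cl D\). Suppose instead that
\(\kappa=H\psi(X)\) and \(2^\kappa=\kappa^+\). We can then list
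\(F=\{a_\alpha:\alpha<\kappa^+\}\) and add \(a_\alpha\) to \(A_\alpha\)
at stage \(\alpha\). The sets \(G_\alpha\) now cover \(F\), which
contains \(\cl D\), and the same contradiction results. In particular,
under the generalized continuum hypothesis, every Hausdorff SDL space
satisfies \(|X|\leq2^{H\psi(X)}\). We do not know whether this holds
in ZFC.
\end{remark}

\section*{Declaration of AI use}

This note, including its proofs, was written by an AI system.

\end{document}
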